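\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\title{The optimal constant between Hausdorff measure and Hausdorff content for subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farkas and Fraser proved that Hausdorff measure and Hausdorff content agree, in the critical dimension, on the part of a self-similar set coded by a cylinder of an irreducible subshift of finite type. They asked what happens for other transitive subshifts. We determine the best constant in the inequality $\HH^s\leq C\,\HH^s_\infty$, over all systems of similarities and with no separation condition, for every union of cylinders in every synchronised subshift with sublogarithmic gaps. This class contains all irreducible sofic shifts and all subshifts with specification. The constant is a fractional covering number which depends only on the symbolic data, and so we obtain a necessary and sufficient condition for measure and content to agree for all systems. The condition fails for some cylinders of the even shift.

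Both hypotheses are sharp. If logarithmic gaps are allowed, or if synchronisation is dropped and the gaps grow arbitrarily slowly, then equality can fail on every cylinder.
\\ \\
\emph{AMS Classification 2020:} primary: 28A78; secondary: 28A80, 37B10.\\
\emph{Keywords:} Hausdorff measure, Hausdorff content, self-similar set, sofic shift, specification, fractional cover.
\end{abstract}

\section{Introduction}

A single cover bounds the Hausdorff content of a set from above, whereas a bound on Hausdorff measure requires covers at arbitrarily small scales. It is therefore useful to know when the two quantities coincide and, failing that, how far apart they can be.

For self-similar sets they coincide in the critical dimension. This is due to Bandt and Graf \cite{BG} under the open set condition and to Farkas \cite{Fa} in general. Farkas and Fraser \cite[Theorem 2.1]{FF} extended the equality to cylinders of an irreducible subshift of finite type, and to the union of the $1$-cylinders which may follow a given symbol. They showed that it can fail for the whole subshift, and asked whether it can fail for a cylinder of some transitive subshift \cite[Question 2.2]{FF}. Later, Angelevska, K\"aenm\"aki and Troscheit \cite{AKT} proved that measure and content are comparable, with a constant depending on the set, for a class of quasi self-similar sets which includes graph-directed self-conformal sets. Recently Liu \cite{Liu} obtained an analogue of the theorem of Farkas and Fraser for a labelled packing measure, again for subshifts of finite type.

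In this paper we keep similarities as the defining maps, allow far more general subshifts and arbitrary unions of cylinders, and find the exact comparison constant. The result gives new information even for subshifts of finite type.

\subsection{Hausdorff measure and Hausdorff content}

For $E\subseteq\R^d$, $s\geq0$ and $0<\delta\leq\infty$, put
\[
\HH^s_\delta(E)=\inf\Big\{\sum_i\diam(Y_i)^s : E\subseteq\bigcup_iY_i,\ \diam(Y_i)\leq\delta\Big\},
\]
where the covers are countable and a non-empty set contributes $1$ when $s=0$. The \emph{Hausdorff content} is $\HH^s_\infty$ and the \emph{Hausdorff measure} is $\HH^s=\sup_{\delta>0}\HH^s_\delta$. They have the same null sets. Following the terminology of Foran (see \cite{FF}), we call a bounded set $E$ \emph{$s$-straight} if $\HH^s_\infty(E)=\HH^s(E)$. We will need the following standard fact, see \cite[Lemma 1.1]{FF}.

\begin{lma}\label{subset}
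Every Borel subset $E'$ of an $s$-straight Borel set $E$ is $s$-straight. In particular, $\HH^s(E')\leq\diam(E')^s$.
\end{lma}

\begin{proof}
We have $\HH^s(E)=\HH^s_\infty(E)\leq\HH^s_\infty(E')+\HH^s(E\setminus E')$, and all terms are finite.
\end{proof}

\section{Main results: the best constant in $\HH^s\leq C\,\HH^s_\infty$}

Let $\II$ be a finite alphabet, $\II^*$ the set of finite words including the empty word, and $\sigma$ the left shift on $\Sigma=\II^{\mathbb N}$. For $x=x_0x_1\cdots$ we write $x|_n$ for the prefix of length $n$, and for $X\subseteq\Sigma$ we write $X|_n=\{x|_n:x\in X\}$. A word $w$ has length $|w|$ and cylinder $[w]$. A \emph{subshift} is a non-empty closed set $\Lambda\subseteq\Sigma$ with $\sigma\Lambda\subseteq\Lambda$. The words which occur in $\Lambda$ are called \emph{admissible}, and $\LL$ is the set of such words.

A \emph{system} is a family $\{S_a\}_{a\in\II}$ of similarities of some $\R^d$, with ratios $r_a\in(0,1)$. For a word $w$, let $S_w$ be the corresponding composition and $r_w$ its ratio. The coding map is $\Pi(x)=\lim_nS_{x|_n}(0)$, and we put
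\[
F_\Lambda=\Pi(\Lambda),\qquad F_\Lambda^w=\Pi(\Lambda\cap[w]).
\]
The system is \emph{homogeneous} if all the ratios are equal, and \emph{strongly separated} if $\Pi$ is injective on $\Sigma$.

The \emph{follower set} of $v\in\LL$ is $\FF(v)=\{x\in\Sigma:vx\in\Lambda\}$. A non-empty word $v\in\LL$ is \emph{synchronising} if $\FF(uv)=\FF(v)$ whenever $uv\in\LL$. An admissible word which contains a synchronising word is itself synchronising. The \emph{gap function} $g(n)\in\{0,1,\dots,\infty\}$ is the least number such that, for all $u,v\in\LL$ with $|u|\leq n$, there is a word $w$ with $|w|\leq g(n)$ and $uwv\in\LL$. It is non-decreasing. Our hypothesis is
\begin{equation}\label{S}
\Lambda\text{ has a synchronising word}\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{g(n)}{\log n}=0.
\end{equation}

This holds whenever $g$ is bounded, by an argument of Bertrand \cite{Be}. Indeed, choose non-empty $u,v\in\LL$ with the fewest connecting words $w$ of length at most $\sup g$. Extending $u$ to the left and $v$ to the right cannot shrink the set of connecting words, so $uwv$ is synchronising for each such $w$. Thus \eqref{S} holds for subshifts with specification, and for irreducible sofic shifts, which are those read along the paths of a finite strongly connected labelled graph.

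If \eqref{S} holds and $z$ is synchronising, then the pigeonhole principle, applied to the prefixes of a point of $\Lambda$, gives
\begin{equation}\label{finite}
\Lambda=\bigcup\big\{\FF(zw):zw\in\LL,\ |w|\leq g(|z|)\big\}.
\end{equation}

By a \emph{tile} we mean a set $p\FF(v)=\{px:x\in\FF(v)\}$, where $p\in\II^*$ and $v$ is synchronising. For non-empty $K\subseteq\Lambda$ define the fractional covering numbers
\[
\tau_n(K)=\min\Big\{\sum_ic_i : c_i\geq0,\ Q_i\text{ tiles},\ \sum_ic_i\one_{Q_i|_n}\geq1\text{ on }K|_n\Big\},\qquad
\tau(K)=\sup_n\tau_n(K).
\]
Each $\tau_n(K)$ is the value of a finite linear programme, and \eqref{finite} shows that $1\leq\tau(K)<\infty$.

\begin{thm}\label{main}
Let $\Lambda$ satisfy \eqref{S} and let $K$ be a non-empty relatively open subset of $\Lambda$, that is, a union of cylinders of $\Lambda$. For each system write $s=\dimH F_\Lambda$.
\begin{itemize}
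\item[(i)] For every system, with no separation condition, and every $E\subseteq\Pi(K)$,
\[
\HH^s(E)\leq\tau(K)\,\HH^s_\infty(E).
\]
\item[(ii)] For every $C<\tau(K)$ there are a homogeneous, strongly separated system and a compact set $E\subseteq\Pi(K)$ such that $\HH^s(E)>C\,\HH^s_\infty(E)$.
\end{itemize}
In particular, $\HH^s_\infty(\Pi(K))=\HH^s(\Pi(K))$ for every system if and only if $\tau(K)=1$.
\end{thm}

The two parts are proved in Sections \ref{upper} and \ref{lower}. The last assertion follows from them and Lemma \ref{subset}. If $w$ is synchronising then $\Lambda\cap[w]=w\FF(w)$ is a tile, and $F^w_\Lambda$ is similar to $\Pi(\FF(w))$. This gives the first corollary.

\begin{cor}\label{sync}
Let $\Lambda$ satisfy \eqref{S} and let $w$ be synchronising. Then for every system the sets $F^w_\Lambda$ and $\Pi(\FF(w))$ are $s$-straight, where $s=\dimH F_\Lambda$.
\end{cor}

Let $\Sigma_A$ be the subshift of finite type given by an irreducible $0$--$1$ matrix $A$. Every non-empty admissible word is synchronising, so Corollary \ref{sync} contains \cite[Theorem 2.1]{FF}. We can also treat all the unions of $1$-cylinders not covered by that theorem, including the whole subshift.

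\begin{cor}\label{sft}
Let $A$ be irreducible, $\emptyset\neq J\subseteq\II$ and $K=\Sigma_A\cap\bigcup_{j\in J}[j]$. The least constant $C$ such that $\HH^s\leq C\,\HH^s_\infty$ on subsets of $\Pi(K)$, for all systems, is
\[
\min\Big\{\sum_{i\in\II}c_i : c_i\geq0,\ \sum_{i\in\II}c_iA_{i,j}\geq1\text{ for all }j\in J\Big\}.
\]
Thus $\Pi(K)$ is $s$-straight for all systems if and only if there is an $i$ with $A_{i,j}=1$ for all $j\in J$.
\end{cor}

\begin{proof}
The tile $\FF(i)$ is the union of the sets $\Sigma_A\cap[j]$ with $A_{i,j}=1$, so $\tau(K)$ is at most the displayed minimum. For every tile $Q$ there is an $i$ with $Q|_1\subseteq\{j:A_{i,j}=1\}$, so $\tau_1(K)$ is at least this minimum.
\end{proof}

For example, if there are $M\geq3$ symbols and the only rule is that consecutive symbols differ, then the best constant for the whole subshift is $M/(M-1)$. For sofic shifts the criterion for equality takes a simple form.

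\begin{cor}\label{sofic}
Let $\Lambda$ be an irreducible sofic shift and $K\subseteq\Lambda$ a non-empty union of cylinders. Then $\Pi(K)$ is $s$-straight for all systems if and only if $K$ is contained in a tile.
\end{cor}

\begin{proof}
If $K$ lies in a tile then $\tau(K)=1$. Conversely, suppose that $\tau(K)=1$. For each $n$ there is then a tile $Q_n=p_n\FF(v_n)$ with $K|_n\subseteq Q_n|_n$. By \eqref{finite} we may assume that $K$ has two distinct points. For large $n$ the word $p_n$ is a prefix of both. A sofic shift has finitely many follower sets, so one tile occurs for infinitely many $n$. Being closed, it contains $K$.
\end{proof}

\section{Examples where equality fails, and future work}

Taken literally, \cite[Question 2.2]{FF} has degenerate answers. An infinite minimal subshift of zero entropy, with a strongly separated system, gives $s=0$ and infinite $\HH^0$ measure. The examples below have positive dimension.
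\\ \\
\textbf{The even shift:} Let $\Lambda\subseteq\{0,1\}^{\mathbb N}$ be the irreducible sofic shift in which the words $10^{2i+1}1$ are forbidden. Its synchronising words are the admissible words containing a $1$. Let $K=\Lambda\cap[0^n]$. Since $\Lambda=\FF(1)\cup\FF(10)$, we have $\tau(K)\leq2$. If a tile $p\FF(v)$ met both $[0^n1]$ and $[0^{n+1}1]$, then $p=0^i$ for some $i\leq n$, and both $v0^{n-i}1$ and $v0^{n-i+1}1$ would be admissible. This is impossible because $v$ contains a $1$. Hence $\tau(K)=2$. So equality always holds on the cylinder of a word containing a $1$, and on every other cylinder the best constant is exactly $2$.
\\ \\
\textbf{Sharpness of the hypothesis:} Under \eqref{S}, the measure is finite and every non-empty cylinder contains a non-empty $s$-straight cylinder. One might hope for this to persist for all transitive subshifts. In fact neither half of \eqref{S} can be relaxed.

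\begin{thm}\label{sharp}
In each of the following cases there are a transitive subshift $\Lambda$ and a homogeneous, strongly separated system on $\R$ with $s=\dimH F_\Lambda>0$ and the stated properties.
\begin{itemize}
\item[(a)] Given $c>0$: $\Lambda$ has a synchronising word, $g(n)\leq1+c\log n$ for $n\geq1$, and $\tau(\Lambda)=1$, but
\[
0<\HH^s_\infty(F^w_\Lambda)<\HH^s(F^w_\Lambda)<\infty\qquad\text{for all }w\in\LL.
\]
\item[(b)] Given an unbounded non-decreasing function $f\geq1$: $g(n)\leq f(n)$ for $n\geq1$, but $\HH^s(F^w_\Lambda)=\infty$ for all $w\in\LL$.
\end{itemize}
\end{thm}

This is proved in Section \ref{sharpproof}. Pavlov \cite{P1,P2} found the same logarithmic threshold for uniqueness of the measure of maximal entropy. The subshift in (a) is a simplified form of his example in \cite{P1}, which he relates to an earlier one of Haydn.

Two matters are left open. We do not classify the individual subshifts outside \eqref{S} for which equality holds. Also, our proof of Theorem \ref{main}(ii) uses an ambient dimension which depends on $C$.

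\begin{ques}
What is the best constant in Theorem \ref{main}(i) among systems on a fixed $\R^d$?
\end{ques}

\section{Proofs}

\subsection{An exhaustion lemma}

In this subsection and the next, $\Lambda$ satisfies \eqref{S}, the system is arbitrary and $s=\dimH F_\Lambda$. We rescale so that $\diam F_\Lambda\leq1$. Let $z$ be any synchronising word and put $Z=\Pi(\FF(z))$. If $u\in\LL$ ends with $z$, then $F^u_\Lambda=S_u(Z)$.

The strategy of exhausting a set by disjoint similar copies comes from \cite{Fa,FF}. Here the copies of $Z$ need not form a Vitali cover, and a ball need not contain a copy of comparable size, so a quantitative argument is required.

\begin{lma}\label{exhaust}
Let $w\in\LL$ and $\delta>0$. There is a countable set $\UU$ of admissible words $u$, beginning with $w$, ending with $z$ and satisfying $r_u\leq\delta$, such that the sets $S_u(Z)$ are pairwise disjoint and
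\[
\HH^s\Big(F^w_\Lambda\setminus\bigcup_{u\in\UU}S_u(Z)\Big)=0.
\]
\end{lma}

\begin{proof}
If contracting similarities with ratios $\rho_i$ map $Z$ onto pairwise disjoint subsets of $Z$, then
\begin{equation}\label{pack}
\sum_i\rho_i^s\leq1.
\end{equation}
Indeed, every finite subfamily is strongly separated and has its attractor in $Z$, so its similarity dimension is at most $s$. Now take any admissible words $u$ ending with $z$ for which the sets $S_u(Z)$ are disjoint. For each $u$ choose $v$ with $|v|\leq g(|z|)$ and $zvu\in\LL$, so that $S_{vu}(Z)\subseteq Z$. Applying \eqref{pack} separately for each $v$ gives
\begin{equation}\label{pack2}
\sum_ur_u^s\leq\sum_{|v|\leq g(|z|)}r_v^{-s}<\infty.
\end{equation}

Let $\rho=\max_ar_a$ and $r_{\min}=\min_ar_a$, and fix $n_0$ with $\rho^{n_0}<\min\{\delta,r_w\}$. Let $n\geq n_0$ and $\xi=\Pi(x)$ with $x\in\Lambda\cap[w]$. The shortest prefix of $x$ with ratio at most $\rho^n$ begins with $w$ and has length at most $n$. Connecting it to $z$, we obtain an admissible word $u$ which begins with $w$, ends with $z$ and satisfies
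\begin{equation}\label{near}
S_u(Z)\subseteq B(\xi,\rho^n),\qquad r_{\min}^{1+|z|+g(n)}\rho^n\leq r_u\leq\rho^n,
\end{equation}
where the ball is closed.

Suppose first that $s=0$. If $Z$ had two points, then \eqref{near} with $w=z$ would give two disjoint copies of $Z$ in $Z$, contradicting \eqref{pack}. So $Z$ is a point, and $F_\Lambda$ is finite by \eqref{finite}. For large $n$, \eqref{near} then gives $S_u(Z)=\{\xi\}$, and the lemma follows.

Now let $s>0$. We choose words in stages $n=n_0,n_0+1,\dots$. Let $C_n$ be the union of the finitely many copies $S_u(Z)$ chosen before stage $n$. Among the points of $F^w_\Lambda$ at distance greater than $\rho^n$ from $C_n$, take a maximal set with mutual distances greater than $2\rho^n$. For each of its $M_n$ points choose a word as in \eqref{near}. Let $\UU$ consist of all the chosen words. The chosen copies are pairwise disjoint, and every point of $F^w_\Lambda$ is within $3\rho^n$ of a copy chosen at or before stage $n$.

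The sequence $\varepsilon_n=r_{\min}^{s(1+|z|+g(n))}$ is non-increasing, and by \eqref{S} it exceeds $n^{-1/2}$ infinitely often. Hence $\sum_n\varepsilon_n=\infty$. Put $b_n=\rho^{ns}\sum_{j=n_0}^nM_j$. By monotonicity, \eqref{near} and \eqref{pack2},
\[
\sum_n\varepsilon_nb_n\leq\frac1{1-\rho^s}\sum_j\varepsilon_jM_j\rho^{js}\leq\frac1{1-\rho^s}\sum_{u\in\UU}r_u^s<\infty.
\]
Therefore $\liminf_nb_n=0$.

Let $R$ be a compact subset of $F^w_\Lambda$ which misses all the chosen copies, and fix $j$. Then $R$ is at positive distance from $C_j$. For large $n$ it is therefore covered by the closed $3\rho^n$-neighbourhoods of the copies chosen at stages $j,\dots,n$, and so
\[
\HH^s_\infty(R)\leq2^s\sum_{u\text{ chosen at a stage}\,\geq j}r_u^s+12^sb_n.
\]
Let $n\to\infty$ along a suitable subsequence, and then let $j\to\infty$. We get $\HH^s(R)=0$. A Borel set of positive $\HH^s$ measure has a compact subset of positive measure \cite[Theorem 8.13]{Ma}, which finishes the proof.
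\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{upper}

We first show that $Z$ is $s$-straight. Apply Lemma \ref{exhaust} with $w=z$ and take images under $S_z^{-1}$. For every $\delta\in(0,1)$ this gives similarities $f_i$, with ratios $\rho_i\leq\delta$, which map $Z$ onto disjoint subsets covering $\HH^s$-almost all of $Z$. If $\{Y_j\}$ is a cover of $Z$ by subsets of $Z$, then $\{f_i(Y_j)\}$ is a $\delta$-cover of almost all of $Z$. By \eqref{pack},
\[
\HH^s_\delta(Z)\leq\sum_i\rho_i^s\sum_j\diam(Y_j)^s\leq\sum_j\diam(Y_j)^s.
\]
Hence $\HH^s(Z)=\HH^s_\infty(Z)$. Since $z$ was any synchronising word, $\Pi(Q)$ is $s$-straight for every tile $Q$.

Let $K_n$ be the union of those sets $\Lambda\cap[u]\subseteq K$ for which $|u|=n$ and $u$ contains two disjoint occurrences of $z$. These compact sets increase with $n$. Apply Lemma \ref{exhaust} to each cylinder in $K$, with an admissible word of the form $zvz$ in place of $z$. It shows that $\bigcup_n\Pi(K_n)$ is $\HH^s$-almost all of $\Pi(K)$.

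Fix $n$ and take weights $c_i$ and tiles $Q_i=p_i\FF(v_i)$ attaining $\tau_n(K)$. Truncating $p_i$ if necessary, we may assume $|p_i|\leq n$. If $p_i$ is admissible and contains $z$, we may also assume $v_i=p_i$, since this change can only enlarge $Q_i|_n\cap\LL$.

We claim that if $x\in K_n$ and $x|_n\in Q_i|_n$, then $x\in Q_i$. If $p_i$ contains $z$, this holds because $Q_i=\Lambda\cap[p_i]$. Otherwise $x|_n=p_iw$, where $w$ contains $z$ and $v_iw\in\LL$. Then $\sigma^nx\in\FF(w)=\FF(v_iw)$, and again $x\in Q_i$.

It follows that $\one_{\Pi(K_n)}\leq\sum_ic_i\one_{\Pi(Q_i)}$, whether or not $\Pi$ is injective. By Lemma \ref{subset}, every closed set $Y$ satisfies
\[
\HH^s(\Pi(K_n)\cap Y)\leq\sum_ic_i\,\HH^s(\Pi(Q_i)\cap Y)\leq\tau(K)\diam(Y)^s.
\]
Letting $n\to\infty$ gives $\HH^s(\Pi(K)\cap Y)\leq\tau(K)\diam(Y)^s$. Summing over the closures of the members of any cover of $E$ proves (i). \qed

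\subsection{Proof of Theorem \ref{main}(ii)}\label{lower}

Linear programming duality provides a collection of cylinders in $K$ of which no tile meets much more than the proportion $1/\tau(K)$. We build a system which brings these cylinders extremely close together and creates no other comparable concentration of mass. The construction is inspired by the walls of small cancellation groups \cite{Wi}, but uses no results from that theory.

If $\Lambda$ is finite then $s=0$ and $\tau(K)\leq\#K$, so any homogeneous, strongly separated system works with $E=\Pi(K)$. From now on $\Lambda$ is infinite.

\subsubsection*{Step 1: a reference measure}

Let $z$ be synchronising. By \eqref{finite}, $\FF(z)$ has at least two points. Hence there are two words which may follow $z$, both ending with $z$ and neither a prefix of the other. Taking powers, we obtain distinct words $B_0,B_1$ of a common length $L$, both ending with $z$, such that every concatenation of them may follow $z$. We call them \emph{blocks}. In particular,
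\[
\lambda:=\lim_{n\to\infty}(\#\Lambda|_n)^{1/n}>1.
\]
Give $\Sigma$ the metric $\lambda^{-|x\wedge y|}$, where $x\wedge y$ is the longest common prefix, and let $m$ be one-dimensional Hausdorff measure for this metric. Then $m(wX)=\lambda^{-|w|}m(X)$. For a strongly separated system with all ratios equal to $r$, and with $s$ defined by $r^s=1/\lambda$, the quantities $\HH^s(\Pi(X))$ and $m(X)$ are comparable uniformly in $X$.

We recall the standard argument that $m(\Lambda)>0$, cf.\ \cite{Fsub}. Otherwise $\Lambda$ is covered by finitely many cylinders $[w]$ with $\sum_w\lambda^{-|w|}<1$, and so $\sum_w\mu^{-|w|}\leq1$ for some $\mu\in(1,\lambda)$. The inequality $\#\Lambda|_n\leq\sum_w\#\Lambda|_{n-|w|}$ then gives $\#\Lambda|_n=O(\mu^n)$, a contradiction. Thus $\dimH F_\Lambda\geq s$ for each system as above, and counting cylinders gives equality. Part (i) now shows that $m(\Lambda)<\infty$. By \eqref{finite},
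\[
m_*:=\sup\{m(\FF(v)):v\text{ synchronising}\}\in(0,\infty).
\]
Fix $n\geq1$ and $\varepsilon>0$, and write $\tau_n=\tau_n(K)$. Choose a synchronising $z$ with $m(\FF(z))\geq m_*/(1+\varepsilon)$, and fix blocks for this $z$.

\subsubsection*{Step 2: the cylinders}

By duality there is a probability vector $\pi$ on $K|_n$ giving mass at most $1/\tau_n$ to $Q|_n$ for every tile $Q$. Since $K$ is open, each $w\in K|_n$ extends to an admissible word $p$ which ends with $z$ and has $\Lambda\cap[p]\subseteq K$. List this word $L\lfloor q\pi(w)\lambda^{|p|}\rfloor$ times. For large $q$ we obtain a list $p_1,\dots,p_k$, with $k\geq2$ divisible by $L$, such that $\sum_j\lambda^{-|p_j|}\geq\lambda^L\tau_n$ and
\begin{equation}\label{dual}
\sum_{j\,:\,p_j|_n\in Q|_n}\lambda^{-|p_j|}\leq\frac{1+\varepsilon}{\tau_n}\sum_{j=1}^k\lambda^{-|p_j|}\qquad\text{for every tile }Q.
\end{equation}

Let $N$ be a large integer and $b=\lfloor\sqrt N\rfloor$. Implied constants below may depend on everything chosen before $N$. Append $4kN$ independent, uniformly random blocks to each $p_j$. For large $N$, with positive probability,
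\begin{equation}\label{U}
\text{no word of length $b$ occurs at two different places in the resulting $k$ words,}
\end{equation}
where a place means an index $j$ together with a position. Indeed, there are $O(N^2)$ pairs of places. Reveal the blocks one word at a time, from left to right. The later place of a pair contains $b/L-O(1)$ complete random blocks. Given the earlier letters, at most one value of each such block is compatible with a coincidence, even if the two places overlap. So \eqref{U} fails with probability $O(N^22^{-b/L})$. Fix words satisfying \eqref{U}.

Let $P_0$ be the number of distinct non-empty prefixes of these words of length at most $3N$. Then $k(3N-b)\leq P_0\leq3kN$. As $L$ divides $k$, we can choose $\delta\in\{0,\dots,L-1\}$ so that, with
\[
\delta_j=|p_j|+\delta,\qquad P=P_0-\sum_j\delta_j,
\]
the number $P+\delta$ is divisible by $L$. Let $u_j$ be the prefix of the $j$th word of length $P+\delta_j$. It is admissible, ends with $z$, and has length greater than $3N$. Put
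\[
U=\bigcup_{j=1}^k[u_j],\qquad\Theta=\sum_{j=1}^k\lambda^{-\delta_j}\geq\tau_n.
\]
Then $\Lambda\cap U\subseteq K$ and
\begin{equation}\label{massU}
m(\Lambda\cap U)=m(\FF(z))\,\Theta\lambda^{-P}\geq(1+\varepsilon)^{-1}m_*\Theta\lambda^{-P}.
\end{equation}

Let $T$ be the tree of all prefixes of $u_1,\dots,u_k$, rooted at the empty word $o$. By \eqref{U}, the $k$ paths separate at depths less than $b$, and a vertex of depth at least $b$ is determined by its last $b$ letters. We divide the vertices other than $o$ into three kinds:
\begin{itemize}
\item the vertices on $u_j$ of depths $b+1,\dots,b+\delta_j$ are \emph{private};
\item the vertices of depth greater than $3N$ are \emph{late};
\item the remaining $P$ vertices are \emph{public}.
\end{itemize}
The path $u_j$ has $P-(3N-\delta_j)$ late vertices, which is exactly the number of public vertices not on $u_j$. Choose $c:T\to T$ which fixes every vertex that is not late and, for each $j$, maps the late vertices on $u_j$ bijectively onto the public vertices not on $u_j$.

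\subsubsection*{Step 3: an action by injections}

Let $\Gamma$ be the free group on $\II$, with identity $o$. We regard $\II^*$ as the set of \emph{positive} elements of $\Gamma$. Put $\alpha_j=u_j|_N$. For a late vertex $e$ on $u_j$, call $\beta(e)=\alpha_j^{-1}e$ a \emph{special word}. It is positive and has length greater than $2N$. By \eqref{U}, $e$ is the only vertex of $T$ having $\beta(e)$ as a suffix. For $a\in\II$ define $\varphi_a:\Gamma\to\Gamma$ by
\[
\varphi_a(\eta)=\begin{cases}\alpha_j^{-1}c(e)&\text{if }a\eta=\beta(e)\text{ for a late vertex }e\text{ on }u_j,\\ a\eta&\text{otherwise.}\end{cases}
\]
We refer to the first case as a \emph{replacement}. For $u=a_1\cdots a_l$ put $\omega(u)=\varphi_{a_1}\circ\dots\circ\varphi_{a_l}(o)$, and let $\Omega=\omega(\II^*)$.

\begin{lma}\label{action}
Each $\varphi_a$ maps $\Omega$ injectively into $\Omega\setminus\{o\}$, and $\omega(e)=c(e)$ for all $e\in T$.
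\end{lma}

\begin{proof}
If $e$ is a late vertex on $u_j$, then $c(e)$ is not on $u_j$. So in reduced form
\begin{equation}\label{reduced}
\alpha_j^{-1}c(e)=\nu^{-1}\chi,
\end{equation}
where $\nu$ is a suffix of $\alpha_j$ of length greater than $N-b$ and $\chi$ is a non-empty suffix of $c(e)$. By \eqref{U} this element determines $j$, and hence $e$.

Each $\omega(u)$ is either $u$ or a positive word times an element \eqref{reduced}. In the second case $\chi$ survives reduction. So $\omega(u)\neq o$ for non-empty $u$. Moreover, the inverse letters in the reduced form of any element of $\Omega$ form the inverse of a subword of some $\alpha_i$.

Suppose that $\varphi_a(\eta)=\varphi_a(\eta')$ for distinct $\eta,\eta'\in\Omega$. Exactly one side involves a replacement, say $a\eta=\beta(e)$ and $a\eta'=\nu^{-1}\chi$ as in \eqref{reduced}. Then $\eta'=(\nu a)^{-1}\chi$, so $\nu a$ is a subword of some $\alpha_i$. But $\nu a$ also occurs in $u_j$ ending at depth $N+1$, contradicting \eqref{U}.

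A vertex $e$ which is not late has no special suffix, so $\omega(e)=e$. If $e$ is a late vertex on $u_j$, the first replacement in the computation of $\omega(e)$ occurs at $\beta(e)$. Multiplying by the remaining letters produces the elements $(\alpha_j|_i)^{-1}c(e)$ for $i=N-1,\dots,0$. Any positive one among them is a suffix of $c(e)$, and so is not special. Hence $\omega(e)=c(e)$.
\end{proof}

For $x,y\in\Sigma$ define
\[
W(x)=\{\omega(x|_i):i\geq1\},\qquad G(x,y)=\#\big(W(x)\cap W(y)\big).
\]
By Lemma \ref{action}, the elements $\omega(x|_i)$, $i\geq0$, are distinct. Also $W(ax)=\varphi_a(\{o\}\cup W(x))$, so
\begin{equation}\label{shift}
G(ax,ay)=1+G(x,y).
\end{equation}
If $x\in[u_j]$, then every public vertex equals $\omega(x|_i)$ for some $i\leq|u_j|$.

\subsubsection*{Step 4: where coincidences occur}

Consider the Cayley tree of $\Gamma$, with directed edges from $\eta$ to $\eta a$. A sequence $x\in\Sigma$ determines the \emph{ray} $o,x|_1,x|_2,\dots$. The subtrees $\gamma T$, $\gamma\in\Gamma$, will be called \emph{copies}. By \eqref{U}, two different copies cannot share a directed path of $b$ edges. Their intersection is a union of at most $k$ directed paths, so it has at most $kb$ vertices. We say that $x$ \emph{visits} a copy if its ray has at least $N$ edges in that copy.

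\begin{lma}\label{chain}
For every prefix $u$ of $x$ there is a sequence $u=\zeta_0,\dots,\zeta_l=\omega(u)$, with $l\geq0$, such that $\zeta_{i-1}=\gamma_ie_i$ and $\zeta_i=\gamma_ic(e_i)$, where $e_i$ is late and $x$ visits $\gamma_iT$. Consecutive $\gamma_i$ are different.
\end{lma}

\begin{proof}
Compute $\omega(u)$ by reading $u$ from right to left, and keep track of the product of the unread prefix $w$ with the current element. This product starts at $u$, ends at $\omega(u)$, and changes only at replacements. A replacement changes it from $w\beta(e)=\gamma e$ to $\gamma c(e)$, where $\gamma=w\alpha_j^{-1}$.

At the first replacement $w\beta(e)=u$, so $x$ visits $\gamma T$. At a later one we have $\beta(e)=w'\nu^{-1}\chi$, where $\nu^{-1}\chi$ is the output of the previous replacement and $ww'$ is a prefix of $u$. As $\beta(e)$ is positive, $w'=w''\nu$ and $\beta(e)=w''\chi$ for a positive $w''$. The word $\chi$ is a suffix of both a late and a public vertex, so $|\chi|<b$. Thus the ray lies in $\gamma T$ from $w$ to $ww''$, and $|w''|>2N-b\geq N$.

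Finally, $\gamma_i\neq\gamma_{i+1}$ because $c(e_i)$ is public and $e_{i+1}$ is late.
\end{proof}

\begin{lma}\label{extra}
Suppose that $o\in\gamma T$ and that $x|_\ell$ is the last vertex of the ray of $x$ in $\gamma T$. Then there are at most $2kb$ indices $i>\ell$ with $\omega(x|_i)\in\gamma T$. There are none unless $(\sigma^\ell x)|_{N-b}$ is a subword of some $u_j$.
\end{lma}

\begin{proof}
Let $\gamma'T$ be another copy which is visited by $x$ and meets $\gamma T$. It contains fewer than $b$ edges of the ray before $x|_\ell$, so it contains vertices of the ray after $x|_\ell$. Being connected and meeting $\gamma T$, it contains $x|_\ell$, and therefore the next $N-b$ edges of the ray. So there is at most one such copy, and if there is one then $(\sigma^\ell x)|_{N-b}$ is a subword of some $u_j$.

Let $i>\ell$ and $\omega(x|_i)\in\gamma T$, and take the sequence of Lemma \ref{chain}. Here $\zeta_0\notin\gamma T$, so $l\geq1$. If $\gamma_l\neq\gamma$, then $\gamma_l=\gamma'$ and $\omega(x|_i)\in\gamma T\cap\gamma'T$. If $\gamma_l=\gamma$, then $l\geq2$ and $\gamma_{l-1}=\gamma'$, and $\omega(x|_i)$ is determined by the vertex $\zeta_{l-1}\in\gamma T\cap\gamma'T$. Each case requires $\gamma'$ to exist and accounts for at most $kb$ indices.
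\end{proof}

\begin{lma}\label{pair}
Let $x_0\neq y_0$. Each element of $W(x)\cap W(y)$ lies in a copy which contains $o$ and is visited by $x$ or $y$. If $G(x,y)>6kb$, then a single copy contains $W(x)\cap W(y)$ and the first $b$ edges of both rays.
\end{lma}

\begin{proof}
Let $\zeta\in W(x)\cap W(y)$. Then $\zeta\neq o$, and we may assume that the path from $o$ to $\zeta$ does not begin with the first edge of the ray of $x$. By Lemma \ref{chain}, $\zeta$ lies in a copy visited by $x$. This copy is connected, so it contains $o$.

A copy which contains $o$ and is visited by $x$ contains the first $b$ edges of the ray of $x$, and so it is unique. The same holds for $y$. If $G(x,y)>6kb$, one of these at most two copies contains more than $3kb$ elements of $W(x)\cap W(y)$. By Lemma \ref{extra} it contains the first $b$ edges of both rays, so there is no second copy.
\end{proof}

In particular,
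\begin{equation}\label{bounded}
G(x,y)\leq t_0:=6kb+\#T=O(N)\qquad\text{whenever }x_0\neq y_0.
\end{equation}

\subsubsection*{Step 5: the mass estimate}

Put $D=(1+\varepsilon)m_*\Theta/\tau_n$.

\begin{lma}\label{mass}
For all sufficiently large $N$ the following holds. If $v$ is synchronising, $t\geq0$ is an integer, and $V\subseteq\FF(v)$ satisfies $G(x,y)\geq t$ for all distinct $x,y\in V$, then $m(V)\leq(1+\varepsilon)D\lambda^{-t}$.
\end{lma}

\begin{proof}
Let $\Phi(t)$ be the supremum of $\lambda^tm(V)$ over all such $v$ and $V$. Then $\Phi(0)\leq m_*\leq D$. Let $t\geq1$. If a non-empty set $V'\subseteq V$ lies in a $1$-cylinder $[a]$, then $\sigma V'\subseteq\FF(va)$, and \eqref{shift} gives
\begin{equation}\label{recursion}
\lambda^tm(V')\leq\Phi(t-1).
\end{equation}
Together with \eqref{bounded}, this shows that $\Phi(t)\leq\Phi(t-1)$ for $t>t_0$. Since $t_0=O(N)$, it suffices to prove that, uniformly for $1\leq t\leq t_0$,
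\begin{equation}\label{goal}
\Phi(t)\leq\max\{\Phi(t-1),D\}+O(N\lambda^{-N/2}).
\end{equation}
We will use the bound $m(\Lambda\cap[w])\leq m(\Lambda)\lambda^{-|w|}$.

\emph{Case 1: $t\leq N/2$.} Remove from $V$ the points whose first $N$ letters form a subword of some $u_j$. They have measure $O(N\lambda^{-N})$. No remaining point visits a copy containing $o$. By Lemma \ref{pair} the remaining points all have the same first letter, and \eqref{goal} follows from \eqref{recursion}.

\emph{Case 2: $t>N/2$.} Remove from $V$ the points $x$ such that, for some $\ell\geq t-2kb$, each of $x|_\ell$ and $(\sigma^\ell x)|_{N-b}$ is a subword of one of the $u_j$. They lie in $O(N^3)$ cylinders of length at least $t+N-3kb$, so they have measure $O(\lambda^{-t-N/2})$. Let $V'$ be what remains. By \eqref{recursion} we may assume that at least two first letters occur in $V'$. We show that $\lambda^tm(V')\leq D$.

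As $t>6kb$, Lemma \ref{pair} assigns a copy to each pair $x,y\in V'$ with $x_0\neq y_0$. This copy is determined by the first $b$ edges of either ray. Such pairs form a connected graph on $V'$, so the copy is the same for all of them. It contains $o$, so it equals $p^{-1}T$ for some $p\in T$.

For $x\in V'$, let $\ell(x)$ be the number of edges of its ray in $p^{-1}T$. Then $p\,x|_{\ell(x)}$ is a prefix of a unique $u_{j(x)}$. Lemma \ref{extra} gives $\ell(x)\geq t-2kb$. Since $x$ was not removed, the same lemma shows that $\omega(x|_i)\notin p^{-1}T$ for all $i>\ell(x)$.

Fix $x\in V'$ and choose $y\in V'$ with $y_0\neq x_0$. Then $j(x)\neq j(y)$, so $|p|<b$. Suppose that $\omega(x|_i)=\omega(y|_{i'})$ with $i,i'\geq1$. This element lies in $p^{-1}T$, so $i\leq\ell(x)$ and $i'\leq\ell(y)$. Applying the maps $\varphi_a$ for the letters of $p$ and using Lemma \ref{action}, we get
\[
c(p\,x|_i)=c(p\,y|_{i'}).
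\]
The right-hand side is either public or a private vertex on $u_{j(y)}$, so $p\,x|_i$ is not private. On the other hand, all $\delta_{j(x)}$ private vertices on $u_{j(x)}$ are of the form $p\,x|_i$ with $1\leq i\leq\ell(x)$, because $|p|<b$ and $\ell(x)>N/2-2kb$. Therefore
\[
t\leq G(x,y)\leq\ell(x)-\delta_{j(x)}.
\]

It follows that the points $x\in V'$ with $j(x)=j$ all begin with the same word of length $t+\delta_j$, namely the one which follows $p$ in $u_j$. This word contains a block, so it is synchronising. These points therefore have measure at most $m_*\lambda^{-t-\delta_j}$. If there is such a point $x$, then $px$ begins with $p_j$ and belongs to the tile $Q=p\FF(v)$, so $p_j|_n\in Q|_n$. Summing over these $j$ and using \eqref{dual} gives $\lambda^tm(V')\leq D$.
\end{proof}

\subsubsection*{Step 6: the similarities}

Fix $N$ as in Lemma \ref{mass}. For $r\in(0,1)$ define $s$ by $r^s=1/\lambda$, and define $\Psi:\Sigma\to\ell^2(\Omega)$ by
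\[
\Psi(x)=(1-r)\sum_{i\geq0}r^i\,\one_{\omega(x|_i)}.
\]
The terms of this series are orthogonal. With $\kappa^2=2r^2(1-r)^2/(1-r^2)$, we get
\[
\|\Psi(x)-\Psi(y)\|^2=\kappa^2\Big(1-(1-r^2)\sum r^{i+i'-2}\Big),
\]
where the sum is over the pairs $i,i'\geq1$ with $\omega(x|_i)=\omega(y|_{i'})$. If $x_0\neq y_0$, the sum is at most $G(x,y)\leq t_0$. If $x,y\in U$, it is at least $Pr^{2\max_j|u_j|}$. Since $s(1-r^2)/2\to\log\lambda$ as $r\to1$, we can fix $r$ so that
\begin{align}
\|\Psi(x)-\Psi(y)\|^s&\geq(1+\varepsilon)^{-1/2}\kappa^s\lambda^{-G(x,y)}&&\text{if }x_0\neq y_0,\label{low}\\
\|\Psi(x)-\Psi(y)\|^s&\leq(1+\varepsilon)^{1/2}\kappa^s\lambda^{-P}&&\text{if }x,y\in U.\label{up}
\end{align}

We now pass to finite dimensions. Let $\Omega_R=\{\omega(u):|u|\leq R\}$. Extend the injection $\varphi_a:\Omega_{R-1}\to\Omega_R$ to a permutation of $\Omega_R$, let $O_a$ be its permutation matrix, and put
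\[
S_a(\xi)=rO_a\xi+(1-r)\one_o,\qquad\xi\in\R^{\Omega_R}.
\]
The coding map is $\Pi(x)=(1-r)\sum_{i\geq0}r^iO_{x_0}\cdots O_{x_{i-1}}\one_o$, so $\|\Pi-\Psi\|\leq2r^{R+1}$ on $\Sigma$. By \eqref{bounded}, the right-hand side of \eqref{low} is bounded away from zero. For large $R$, therefore, \eqref{low} and \eqref{up} hold for $\Pi$ with the factors $(1+\varepsilon)^{-1}$ and $1+\varepsilon$. In particular the system is strongly separated, and $s=\dimH F_\Lambda$ by Step 1. By \eqref{shift} and $r^s=1/\lambda$, the lower bound extends to all $x\neq y$.

Let $Y\subseteq F_\Lambda^{u_j}$ have at least two points. Write $\Pi^{-1}(Y)=u_jV$ with $V\subseteq\FF(u_j)$, and let $t$ be the minimum of $G$ over pairs of distinct points of $V$. By Lemma \ref{mass},
\[
m(\Pi^{-1}(Y))\leq(1+\varepsilon)D\lambda^{-|u_j|-t}\leq(1+\varepsilon)^2D\kappa^{-s}\diam(Y)^s.
\]
Single points are $m$-null. Apply the mass distribution principle to each of the disjoint compact sets $F_\Lambda^{u_j}$, and let $E=\Pi(\Lambda\cap U)\subseteq\Pi(K)$ be their union. Using \eqref{massU} and the bound $\diam(E)^s\leq(1+\varepsilon)\kappa^s\lambda^{-P}$, we obtain
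\[
\HH^s(E)\geq\frac{\kappa^s\,m(\Lambda\cap U)}{(1+\varepsilon)^2D}\geq\frac{\tau_n\kappa^s\lambda^{-P}}{(1+\varepsilon)^4}\geq\frac{\tau_n}{(1+\varepsilon)^5}\diam(E)^s\geq\frac{\tau_n}{(1+\varepsilon)^5}\,\HH^s_\infty(E).
\]
In particular $E$ has positive measure, and hence positive content. Choosing $n$ and $\varepsilon$ at the outset so that $\tau_n(1+\varepsilon)^{-5}>C$ proves (ii). \qed

\subsection{Proof of Theorem \ref{sharp}}\label{sharpproof}

\emph{Proof of (a).} Let $h(n)=1+\lfloor c\log n\rfloor$. By dominated convergence we can choose $M\geq2$ with $q:=2\sum_{n\geq1}M^{-h(n)}<1$. On the alphabet $\{0,1,\dots,M\}$, forbid the words $a_1\cdots a_n0^ia_{n+1}$ with all $a_j\neq0$ and $1\leq i<h(n)$. If $u,v\in\LL$ and $|u|\leq n$, then $u0^{h(n)}v\in\LL$. So $\Lambda$ is transitive and $g\leq h$. The word $010$ is synchronising and $\FF(010)=\Lambda$, so $\tau(\Lambda)=1$.

Fix $r<1/(2M)$. Let $S_1,\dots,S_M$ be increasing similarities mapping $[0,1]$ onto equally spaced intervals of length $r$, the first starting at $0$ and the last ending at $1$. Let $S_0$ have ratio $r$ and map $[0,1]$ into one of the open gaps. Define $s$ by $r^s=1/M$, and let $X=\{1,\dots,M\}^{\mathbb N}$. The uniform Cantor set $\Pi(X)$ has $\HH^s$ measure exactly $1$ \cite[Theorem 1.15]{Fbook}.

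Call the words $a_1\cdots a_n0^i$, with $n\geq1$, all $a_j\neq0$ and $i\geq h(n)$, \emph{excursions}. The sum of $r_u^s$ over all excursions $u$ is at most $q$. Apart from countably many exceptions, a point of $\Lambda$ consists of a finite, possibly empty, string of zeros, followed either by infinitely many excursions or by finitely many excursions and a point of $X$. For every $j$, the points of the first kind are covered by cylinders $[u]$ with $\sum_ur_u^s\leq2q^j$, so their image is $\HH^s$-null. The image of the points of the second kind has measure at most $2/(1-q)$. Since $\Lambda$ contains the disjoint sets $X$ and $0X$,
\[
\HH^s_\infty(F_\Lambda)\leq1<1+1/M\leq\HH^s(F_\Lambda)<\infty.
\]
So $s=\dimH F_\Lambda$ and $F_\Lambda$ is not $s$-straight. For non-empty $w\in\LL$, the set $F^w_\Lambda$ contains the similar copy $S_{w0^{h(|w|)}}(F_\Lambda)$. Lemma \ref{subset} completes the proof. \qed
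\\ \\
\emph{Proof of (b).} Let $q_1<q_2<\cdots$ be the primes. Choose integers $L_1<L_2<\cdots$ with $q_1\cdots q_i\leq\min\{L_i,f(L_i)\}$, and call $z_i=10^{L_i}1$ the $i$th \emph{marker}. Let $\Lambda\subseteq\{0,1,2\}^{\mathbb N}$ consist of the sequences in which, for every $i$, all occurrences of $z_i$ start at positions which are congruent modulo $q_i$. A finite word obeying this rule is admissible, since it may be followed by $222\cdots$.

Put $J(n)=\prod_{L_i\leq n}q_i\leq\min\{n,f(n)\}$. If $u,v\in\LL$ and $|u|\leq n$, the Chinese remainder theorem gives $1\leq j\leq J(n)$ with $u2^jv\in\LL$. So $\Lambda$ is transitive and $g\leq f$. Define $\lambda$ and $m$ as in Step 1 above, noting that $\lambda\geq2$ because $\{0,2\}^{\mathbb N}\subseteq\Lambda$. Take any homogeneous, strongly separated system on $\R$. As in Step 1, $s=\dimH F_\Lambda$ is positive and $\HH^s\circ\Pi$ is comparable to $m$. For each $w\in\LL$, the set $\Lambda$ is a finite union of sets $\FF(wv)$. It therefore suffices to prove that $m(\Lambda)=\infty$.

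For $\theta\in\prod_i\mathbb Z/q_i\mathbb Z$, let $X_\theta$ be the compact set of sequences in which each $z_i$ starts only at positions congruent to $\theta_i$ modulo $q_i$. Then $\Lambda=\bigcup_\theta X_\theta$ and $\sigma^nX_\theta\subseteq X_{\theta-n}$. The set $X_\theta|_n$ depends only on those $\theta_i$ with $L_i\leq n$.

First we show that different sets $X_\theta$ intersect in $m$-null sets. Such an intersection lies in the subshift $\Lambda_i\subseteq\Lambda$ of sequences omitting some marker $z_i$. Let $l\geq L_i+4$ be a multiple of $q_i$ and let $0<\varepsilon<3^{-l}$. Cut a word of $\Lambda_i|_{ln}$ into $n$ pieces of length $l$, and overwrite $\lfloor\varepsilon n\rfloor$ of them by $2z_i2\cdots2$. The result is admissible and determines which pieces were overwritten. Hence
\[
\#\Lambda|_{ln}\geq\binom{n}{\lfloor\varepsilon n\rfloor}3^{-l\lfloor\varepsilon n\rfloor}\,\#\Lambda_i|_{ln}\geq(3^l\varepsilon)^{-\lfloor\varepsilon n\rfloor}\,\#\Lambda_i|_{ln}.
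\]
So $\Lambda_i$ has exponential growth rate less than $\lambda$, and $m(\Lambda_i)=0$.

Now suppose that $m(\Lambda)<\infty$. For each $\theta$ the elements $\theta-n$ are distinct, so $m(X_{\theta-n})\to0$. We also have $m(X_\theta\cap[w])\leq\lambda^{-|w|}m(X_{\theta-|w|})$. Summing over almost optimal covers of $X_\theta$ by cylinders of length at least $n$ gives
\[
m(X_\theta)\leq m(X_\theta)\sup_{j\geq n}m(X_{\theta-j}).
\]
Hence $m(X_\theta)=0$ for every $\theta$.

Each $X_\theta$ therefore has a finite cover by cylinders $[w]$ with $\sum_w\lambda^{-|w|}<1$, and the same cover works for all parameters near $\theta$. By compactness, finitely many such covers suffice for all $\theta$. Choose $\mu\in(1,\lambda)$ with $\sum_w\mu^{-|w|}\leq1$ for each of them. For large $n$, the number $a_n=\max_\theta\#X_\theta|_n$ is at most $\sum_wa_{n-|w|}$ for one of these covers. By induction $a_n=O(\mu^n)$. But then $\#\Lambda|_n\leq J(n)a_n=O(n\mu^n)$, contradicting the definition of $\lambda$. \qed

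\end{document}
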